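# Genome-wide error control of mixed model association tests under arbitrary confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether linear mixed model association tests control false discoveries at genome-wide significance levels when the trait is confounded with ancestry in a way that the model does not describe. The answer depends on whether the tested marker is used to build the relationship matrix. We first show that the widely recommended leave-one-chromosome-out test fails: under weak population structure, its family-wise error rate can tend to one for a trait with no genetic basis. Our main result is that the test that keeps the marker, fitted by restricted maximum likelihood, is valid in finite samples. For Gaussian markers, its null distribution is dominated by an explicit beta or Student law. This holds at every significance level, for any covariance among individuals, any environmental confounder and any additive effects. The score on which it is based is also locally optimal among tests whose size is unaffected by confounding. Finally, for discrete Mendelian genotypes with families and weak drift of arbitrary form, we prove that the Bonferroni threshold is valid to first order, under two conditions that can be read from the fitted model.

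## 1 Introduction

A genetic association study is "confounded by ancestry" when the unobserved genealogy of the sample is related to both the genotypes and the trait (Astle and Balding, 2009). The standard remedy is the linear mixed model (LMM), which adds a random effect whose covariance is a relationship matrix computed from the markers. Discoveries are declared at levels near $5\times10^{-8}$, so the guarantee that matters concerns the extreme tail of the test statistic. It has remained unresolved whether the LMM gives such a guarantee when the confounder is not the random effect that it postulates.

Devlin and Roeder (1999) proposed genomic control, which rescales all statistics by a common inflation factor. Yu et al. (2006) and Kang et al. (2010) established the LMM as an alternative, and Vilhjálmsson and Nordborg (2013) argue that it addresses the real sources of confounding. Others are more cautious. Price et al. (2010) found spurious associations at unusually differentiated markers, and Mathieson and McVean (2012) found them at rare variants under sharply localized risk. Zhang and Pan (2015) and Yao and Ochoa (2023) report difficulties with environmental confounders.

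A second discussion concerns the tested marker. Listgarten et al. (2012) and Yang et al. (2014) showed that including it in the relationship matrix costs power. Leaving out its whole chromosome (LOCO) has since become standard. The work of Yang et al. is the closest to ours. They showed, by approximate calculation and simulation, that the mean $\chi^2$ statistic is one when the marker is included. They attributed the larger mean without the marker to polygenic signal.

There is also some theory. Jiang et al. (2016) study variance component estimates in a misspecified LMM with independent genotypes. Wang et al. (2022) analyze marker inclusion and particular forms of confounding. To our knowledge, no earlier work bounds the genome-wide error rate of the fitted test under an arbitrary confounder. A statement about the mean statistic does not do so.

We treat the confounder as fixed and the genotypes as random, as in retrospective association tests (Thornton and McPeek, 2010). The LMM serves only as an analysis model. Proposition 1 finds the inflation of LOCO under confounding. Theorem 1 is the finite-sample guarantee for the test that keeps the marker, and Proposition 2 gives its optimality. Theorem 2 treats Mendelian genotypes.

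Theorem 1 combines a likelihood equation with a rotation of the markers. Conditioning on a cross-product matrix to obtain exact tests is an idea of Läuter (1996); see also Langsrud (2005). The proof of Theorem 2 compares one coordinate of a vector with a small block of others, a device used for eigenvectors by Rudelson and Vershynin (2015).

## 2 Data generation process

There are $n$ individuals, a trait vector $y\in\mathbb R^n$, and $M$ standardized markers $X=(x_1,\dots,x_M)$. The relationship matrix is $K=XX^\top/M$. We condition on the population history, the environment and all non-genetic noise, so only the genotypes are random. We write $\|\cdot\|$ for the Euclidean and operator norms.

### 2.1 Gaussian markers

Our first data generation process (DGP) is

$$x_1,\dots,x_M\sim_{i.i.d.}N(0,\Phi),\qquad y=f(XB). \tag{1}$$

Here $\Phi$ is any covariance matrix, $B$ is any $M\times k$ matrix of rank $k\le M-2$, and $f:\mathbb R^{n\times k}\to\mathbb R^n$ is any measurable map. All three are unknown. Marker $j$ is *null* if row $j$ of $B$ is zero.

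The matrix $\Phi$ can describe subpopulations, admixture, geography and close relatives. When $k=0$, the trait is an arbitrary fixed vector. The case $k=1$ includes $y=u+X\beta$, with any environment $u$ and any effects $\beta$, so every marker except the tested one may be causal. It also includes thresholded versions of this trait. Larger $k$ allows arbitrary interactions among the environment and $k$ polygenic scores.

### 2.2 Mendelian genotypes

Our second DGP has genotypes in $\{0,1,2\}$. Fix a constant $\Gamma\ge2$. The sample is divided into families, each consisting of at most $\Gamma$ members of an arbitrary pedigree. Let $A$ be the block diagonal matrix of twice the pedigree kinship coefficients. We assume $A\succeq I/\Gamma$, which excludes identical twins.

The markers in a set $\mathcal R$ are called *regular* and are generated independently. Marker $k$ has an ancestral frequency $p_k\in[1/\Gamma,1-1/\Gamma]$. Following Nicholson et al. (2002) and Coop et al. (2010), its local frequencies are

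$$\pi_{ik}=p_k+\sqrt{p_k(1-p_k)}\,d_{ik}\ \text{ truncated to }[0,1],\qquad d_k\sim N(0,\Psi). \tag{2}$$

The covariance $\Psi$ is arbitrary, except that $d_k$ is constant within families. We put $F=\max_i\Psi_{ii}$. Given $d_k$, the founders of each family draw their alleles independently at the local frequency and transmit them by Mendel's laws, independently across families. This gives genotype vectors $g_k\in\{0,1,2\}^n$.

The remaining markers have arbitrary fixed genotypes. All markers are standardized by their sample frequencies $\hat p_k$, and the trait is additive in the regular ones:

$$x_k=\frac{g_k-2\hat p_k\mathbf 1}{\sqrt{2\hat p_k(1-\hat p_k)}},\qquad y=u+\sum_{k\in\mathcal R}\beta_kg_k . \tag{3}$$

We set $x_k=0$ for a monomorphic marker. Both $u$ and $\beta$ are arbitrary, and $u$ may depend in any way on the non-regular markers. A marker is *null* if it is regular and $\beta_k=0$.

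## 3 Analysis models and the validity of their tests

### 3.1 Analysis models

The LMM treats $y$ as normal, with a mean linear in some covariates and with covariance $\Sigma=\sigma_g^2K+\sigma_e^2I$. Let the $N$ columns of $U$ be an orthonormal basis of the orthogonal complement of the covariates. Restricted maximum likelihood (REML) maximizes

$$\mathcal L=-\tfrac12\log\det(U^\top\Sigma U)-\tfrac12y^\top Py,\qquad P=U(U^\top\Sigma U)^{-1}U^\top,$$

over $\sigma_g^2,\sigma_e^2\ge0$ with $U^\top\Sigma U$ nonsingular. We choose the maximizer as a measurable function of $(K,y,U)$ and write $\hat P$ for the fitted matrix. If there is no maximizer, nothing is rejected.

Define $S_j=x_j^\top\hat Py$, $V_j=x_j^\top\hat Px_j$ and $\bar V=\operatorname{tr}(\hat PK)=M^{-1}\sum_{j\le M}V_j$. The two usual statistics are

$$T_j=S_j/\sqrt{V_j},\qquad \bar T_j=S_j/\sqrt{\bar V},$$

with $0/0=0$. The first is the generalized least squares score statistic with the variance components fitted once, as in Kang et al. (2010). The second uses a common denominator, in the manner of Svishcheva et al. (2012). Both are referred to $N(0,1)$. The LOCO test computes $T_j$ for markers that were used neither in $K$ nor in the fit.

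The effective degrees of freedom of the fit are $\mathrm{df}=\hat\sigma_g^2\operatorname{tr}(\hat PK)$. The Supplement contains the proofs of the results below.

### 3.2 Failure of LOCO under confounding

For a fixed trait and fixed covariates with $U^\top y\neq0$, put $\tilde y=U^\top y$ and $\tilde\Phi=U^\top\Phi U$. The inflation factor of the ordinary least squares test is

$$\lambda_0=\frac{\tilde y^\top\tilde\Phi\tilde y/\|\tilde y\|^2}{\operatorname{tr}\tilde\Phi/N}.$$

**Proposition 1.** *Consider (1) with $k=0$ and fixed covariates. Suppose that the eigenvalues of $\Phi$ are bounded away from zero and infinity, that $N/M\to\gamma\in(0,\infty)\setminus\{1\}$, and that $\liminf\lambda_0>1$. Let $x_{M+1},\dots,x_{M+M'}$ be further independent $N(0,\Phi)$ markers, where $M'/M$ has a positive finite limit. Then*

$$\max_{j>M}T_j^2=\{1+o_p(1)\}\,\frac{2\log M}{1-\mathrm{df}/M}.$$

*Moreover, there is $c>0$ such that $\mathrm{df}/M\ge c$ with probability tending to one. Hence the Bonferroni LOCO test, at any fixed level, makes a false discovery with probability tending to one.*

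Thus, for structure of bounded strength, LOCO is inflated whenever the unadjusted test is. For example, take two equal subpopulations with $\Phi=I+\lambda vv^\top$, where $v_i=\pm n^{-1/2}$. Their differentiation is only of order $1/n$. If a fraction $w>0$ of the trait variance lies between them, then $\lambda_0\to1+\lambda w$, and the proposition applies. An excess of large LOCO statistics therefore need not reflect any genetic effect.

### 3.3 Finite-sample validity when the marker is included

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $U^\top KU$, and define the observable effective rank

$$\rho=\frac{\sum_ia_i}{\max_ia_i},\qquad a_i=\frac{\lambda_i}{\hat\sigma_g^2\lambda_i+\hat\sigma_e^2}.$$

Since $\hat\sigma_g^2a_i\le1$, we have $\rho\ge\mathrm{df}$.

**Theorem 1.** *Consider (1), with any $n$, $M$, $\Phi$, $B$ and $f$. The covariates may be fixed or may be functions of $K$, such as its principal components. For every null marker $j$ and every $t>0$,*

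$$\Pr(|\bar T_j|>t\mid K,y)\le\Pr\Big\{M\cdot\mathrm{Beta}\big(\tfrac12,\tfrac{M-k-1}2\big)>t^2\Big\}. \tag{4}$$

*Equality holds when $k=0$ and $\hat\sigma_g^2>0$. Whenever $\nu=\rho-k-1$ is positive,*

$$\Pr(|T_j|>t\mid K,y)\le\Pr\big(|t_\nu|>t\sqrt{\nu/\rho}\,\big), \tag{5}$$

*where $t_\nu$ is a Student variable with $\nu$ degrees of freedom.*

Choosing $t$ so that either bound equals $\alpha/M$ controls the family-wise error rate at level $\alpha$, in finite samples. The bounds are close to the nominal normal tail. At the nominal level $5\times10^{-8}$ with $k=1$, bound (4) is within one percent of that level when $M=10^5$. Bound (5) is within five percent of it when $\rho=10^4$. When $\rho$ is small, $\bar T_j$ should be used.

The reason for the result is as follows. Multiplication by $\hat P$ shrinks the components of $y$ along which the markers vary most. It does not remove a confounder that lies along an eigenvector of moderate size, which is why LOCO fails. But REML increases $\hat\sigma_g^2$ until

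$$\sum_{j=1}^MS_j^2\le M\bar V. \tag{6}$$

This inequality is algebraic and holds whether or not the LMM is correct. It limits the total of the squared scores, but only for markers that are in $K$. Given $(K,y)$, the null scores are coordinates of a uniformly rotated vector, so no one of them is likely to take a large share of this total.

The theorem has two further consequences. In the additive model, applying it to $y-bx_j$ for each $b$ gives a finite-sample confidence set for $\beta_j$.

It also extends to known linkage disequilibrium. Suppose that $X=ZR^{1/2}$, where $Z$ has i.i.d. $N(0,\Phi)$ columns and $R$ is a nonsingular correlation matrix. Use $K=XR^{-1}X^\top/M$ and $\bar V=\operatorname{tr}(\hat PK)$. Then (4) and (5) hold whenever row $j$ of $RB$ is zero. The proof is unchanged, with $Z$, $R^{1/2}B$ and $R^{1/2}e_j$ in place of $X$, $B$ and the coordinate vector $e_j$.

We next ask whether another test could be equally robust and more powerful. For simplicity, suppose that there are no covariates. Call a test *similar* if its rejection probability is $\alpha$ under (1) for every fixed $y\ne0$ and every nonsingular $\Phi$.

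**Proposition 2.** *Let the markers be i.i.d. $N(0,\Phi)$ with $\Phi$ nonsingular, and let $y\mid X\sim N(bx_j,\Sigma)$, where $\Sigma=\sigma_g^2K+\sigma_e^2I$ and $\sigma_e^2>0$. Put $S^*=X^\top\Sigma^{-1}y$. Among similar tests, the derivative of the power at $b=0$ is maximized by the test that rejects for large $S_j^*/\|S^*\|$.*

When the REML estimates are substituted and $\hat\sigma_g^2>0$, this statistic is exactly $\bar T_j/\sqrt M$.

### 3.4 Validity for Mendelian genotypes

Discrete genotypes are not rotation invariant. Their scores also need not have normal tails when a few individuals dominate the residuals. We measure this domination by

$$\eta(v)=\frac{\|v\|_*}{\|v\|},\qquad \|v\|_*=\min_{v=v_1+v_2}\big\{\sqrt{\log M}\,\|v_1\|_\infty+\|v_2\|\big\},$$

with $\eta(0)=0$. Let $\hat\eta=\eta(\hat Py)$. Always $\hat\eta\le1$. Also, $\hat\eta\to0$ if the largest absolute entry of $\hat Py$ is $o(\sqrt{n/\log M})$ times its root mean square.

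**Theorem 2.** *Consider (2) and (3), with fixed covariates that include an intercept and satisfy $N\ge n/2$. Suppose that, as $n\to\infty$,*

$$n\le\Gamma M,\qquad(\log M)^3/n\to0,\qquad F\log M\to0,\qquad|\mathcal R|/M\to1 .$$

*There is a constant $C_0$, depending only on $\Gamma$, such that for every $\varepsilon>0$ and $\Delta<\infty$,*

$$\Pr\Big\{\hat\sigma_g^2\le\Delta\hat\sigma_e^2\ \text{ and }\ \max_{j\ \mathrm{null}}\max(|T_j|,|\bar T_j|)>(1+\varepsilon+C_0\hat\eta)\sqrt{2\log M}\Big\}\to0 .$$

The Bonferroni threshold is asymptotic to $\sqrt{2\log M}$. It is therefore valid to first order when the estimated heritability stays away from one and $\hat\eta$ is small. Nothing is assumed about the size or shape of the environment $u$, the effects $\beta$, or the rank of $\Psi$. The drift condition permits severe confounding: the unadjusted test can be inflated by a factor of order $nF$, which may be almost $n/\log M$.

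## 4 Conclusion

A mixed model can control genome-wide false discoveries under a confounder that it describes incorrectly and does not remove. The protection comes from the REML equation, and it extends to the markers in the relationship matrix. Leaving out a chromosome gives up this protection, and its gain in power should be weighed against that loss.

The results have limits. The finite-sample bounds are for Gaussian markers. For Mendelian genotypes we have proved first-order validity of the threshold, not exact level $\alpha$, and only for common, unlinked variants under weak drift. Both DGPs give the tested markers a common covariance across individuals. They therefore exclude the selected markers of Price et al. (2010) and the rare variants of Mathieson and McVean (2012). We have not treated linkage disequilibrium with the unweighted relationship matrix.

# Supplementary materials

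## S1 The score inequality and the rotation identity

Differentiating $\mathcal L$ gives $2\,\partial\mathcal L/\partial\sigma_g^2=y^\top PKPy-\operatorname{tr}(PK)$. At the maximizer this is at most zero, and it is zero if $\hat\sigma_g^2>0$. Since $y^\top\hat PK\hat Py=\|S\|^2/M$, where $S=X^\top\hat Py$, we obtain (6), with equality if $\hat\sigma_g^2>0$.

Now consider (1). Let $O$ be independent of $X$ and Haar distributed on the orthogonal matrices satisfying $OB=B$. Then $XO$ has the same law as $X$, and it produces the same $K$ and $y$. If $j$ is null, then $\theta=Oe_j$ is uniform on the unit sphere of $\mathcal B=\operatorname{col}(B)^\perp$. Hence

$$(x_j,K,y)\ \overset d=\ (X\theta,K,y),\qquad\theta\text{ independent of }X. \tag{S1}$$

## S2 Failure of LOCO: Proof of Proposition 1

We use two standard bounds. The singular values of an $a\times b$ standard Gaussian matrix, $a\ge b$, lie within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). For a standard Gaussian $Z\in\mathbb R^N$ and $H\succeq0$, we have $|Z^\top HZ-\operatorname{tr}H|\le2\|H\|(\sqrt{Nt}+t)$ with probability at least $1-2e^{-t}$ (Laurent and Massart, 2000).

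After multiplying by $U^\top$ and rescaling, take $U=I$ and $\|y\|=1$. With probability tending to one, the nonzero eigenvalues of $K$ and of every $K-x_jx_j^\top/M$ lie in a fixed interval $[c,C]\subset(0,\infty)$. Write

$$\hat\Sigma=\hat\tau H_{\hat h},\qquad H_h=(1-h)I+hK.$$

Maximizing over the scale gives $\hat\tau=y^\top H_{\hat h}^{-1}y/N$.

*The fitted matrix is well conditioned.* If $\gamma<1$, put $\mathcal H=[0,1]$. If $\gamma>1$, the column space of $\Phi^{-1/2}X$ is a uniform $M$-dimensional subspace. The squared distance from $y$ to the column space of $X$ is then at least some $c'>0$, with probability tending to one. Thus $y^\top(I+\delta K)^{-1}y\ge c'$ for every $\delta\ge0$. Comparing the profile likelihood at $\hat\delta=\hat h/(1-\hat h)$ and at zero gives

$$M\log(1+c\hat\delta)\le\log\det(I+\hat\delta K)\le N\log(1/c').$$

So $\hat h\in\mathcal H=[0,h_0]$ for a constant $h_0<1$. In both cases, $H_h$ and its inverse are uniformly bounded on $\mathcal H$, also after removing one marker.

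*Markers inside and outside $K$.* Fix $h\in\mathcal H$. Put $H=H_h$, $r=H^{-1}y$, $q=\operatorname{tr}(H^{-1}\Phi)$ and $a=hq/M$. The matrix $H_{(j)}=H-hx_jx_j^\top/M$ is independent of $x_j$, and $\operatorname{tr}(H_{(j)}^{-1}\Phi)=q+O(1)$. Hence $x_j^\top H_{(j)}^{-1}x_j=\{1+o_p(1)\}q$ uniformly in $j$. Applying the Sherman–Morrison formula and averaging over $j$ gives

$$\operatorname{tr}(H^{-1}K)=\{1+o_p(1)\}\,q/(1+a). \tag{S2}$$

Let $r_1=H_{(1)}^{-1}y$. The same formula gives $x_1^\top r=x_1^\top r_1/\{1+a+o_p(1)\}$ and $\|r-r_1\|=O_p(M^{-1/2})$. Therefore

$$x_1^\top r=\{1+o_p(1)\}\,Z\,(r^\top\Phi r)^{1/2}/(1+a),\qquad Z\sim N(0,1).$$

By (S1), also $x_1^\top r=Z'(r^\top Kr)^{1/2}$, where $Z'$ is independent of $K$ and converges in law to $N(0,1)$. Put $\zeta=(1+a)(r^\top Kr/r^\top\Phi r)^{1/2}$, which is a function of $K$. Then

$$\log\zeta+\log|Z'|=\log|Z|+o_p(1),$$

and the terms on the left are independent. The characteristic function of $\log\zeta$ thus tends to one near the origin, so $\zeta\to_p1$. That is,

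$$r^\top Kr=\{1+o_p(1)\}\,r^\top\Phi r/(1+a)^2. \tag{S3}$$

The quantities $q/M$, $\operatorname{tr}(H^{-1}K)/M$, $r^\top Kr$ and $r^\top\Phi r$ have bounded Lipschitz constants on $\mathcal H$. Also, $q/M$ and $r^\top\Phi r$ are bounded below. Hence (S2) and (S3) hold uniformly on $\mathcal H$, and in particular at $\hat h$.

*The inflation.* Define

$$\psi(h)=\frac{N\,r^\top Kr}{y^\top H^{-1}y\,\operatorname{tr}(H^{-1}K)}.$$

It has a bounded Lipschitz constant, and $\psi(0)=\lambda_0+o_p(1)$. Inequality (6) says that $\psi(\hat h)\le1$. So $\hat h$, and with it $a$, is bounded away from zero with probability tending to one. Equality then holds in (6). By (S2) and (S3) at $\hat h$,

$$\frac{y^\top\hat P\Phi\hat Py}{\operatorname{tr}(\hat P\Phi)}=1+a+o_p(1),\qquad\frac{\mathrm{df}}M=\frac a{1+a}+o_p(1).$$

Given $X$, the scores $S_j$ for $j>M$ are i.i.d. $N(0,y^\top\hat P\Phi\hat Py)$. Their denominators satisfy $V_j=\{1+o_p(1)\}\operatorname{tr}(\hat P\Phi)$ uniformly. The maximum of $M'$ independent $\chi^2_1$ variables is $\{2+o_p(1)\}\log M$, and the squared Bonferroni threshold is $\{2+o(1)\}\log M$. The proposition follows. ∎

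## S3 Finite-sample validity: Proof of Theorem 1

The matrix $\hat P$ is a function of $(K,y)$. By (S1), it suffices to prove the bounds for fixed $X$, with $X\theta$ in place of $x_j$.

Let $\Pi$ be the projection onto $\mathcal B$, and put $w=\Pi S$ and $\tau=M\bar V$. By (6), $\|w\|^2\le\tau$. The rotated score is $w^\top\theta$, so we may assume $w\ne0$. Put $e=w/\|w\|$. The rotated value of $\bar T_j^2$ is

$$M(w^\top\theta)^2/\tau\le M(e^\top\theta)^2,$$

and $(e^\top\theta)^2\sim\mathrm{Beta}\{1/2,(M-k-1)/2\}$. This proves (4). If $k=0$ and $\hat\sigma_g^2>0$, then $\|w\|^2=\tau$, which gives equality.

For (5), the matrix $X^\top\hat PX$ has trace $\tau$ and norm $\mu=\tau/\rho$. Its compression $D=\Pi X^\top\hat PX\Pi$ has norm at most $\mu$ and trace at least $\tau-k\mu$. Write $\theta=z/\|z\|$, with $z$ standard Gaussian on $\mathcal B$. The rotated value of $T_j^2$ is $(w^\top z)^2/z^\top Dz$.

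The vector $w$ is in the range of $D$, so $e^\top De>0$. Define

$$D'=D-\frac{Dee^\top D}{e^\top De}.$$

Then $0\preceq D'\preceq D$ and $D'e=0$. The difference $D-D'$ has rank one and norm at most $\mu$, so $\operatorname{tr}D'\ge\nu\mu$. The variables $Z=e^\top z$ and $Q=z^\top D'z$ are independent, and the rotated $T_j^2$ is at most $\tau Z^2/Q$.

Let $\mu_i\in[0,\mu]$ be the eigenvalues of $D'$. For $s\ge0$, concavity gives $\log(1+2s\mu_i)\ge(\mu_i/\mu)\log(1+2s\mu)$. Hence

$$Ee^{-sQ}=\prod_i(1+2s\mu_i)^{-1/2}\le(1+2s\mu)^{-\nu/2}=Ee^{-s\mu\chi^2_\nu}.$$

Craig's (1991) formula,

$$\Pr(Z^2>x)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{x}{2\sin^2\phi}\Big)d\phi,$$

writes the normal tail as a mixture of decreasing exponentials. It follows that

$$\Pr(\tau Z^2>t^2Q)\le\Pr(\tau Z^2>t^2\mu\chi_\nu^2),$$

with $\chi^2_\nu$ independent of $Z$. Since $\tau/\mu=\rho$, this is (5). ∎

## S4 Optimality: Proof of Proposition 2

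As $\Phi$ varies, the laws of $X$ form an exponential family with statistic $K$ and an open natural parameter set. Thus $K$ is sufficient and complete (Lehmann and Romano, 2005, Theorem 4.3.1). A similar test $\varphi$ must therefore satisfy $E\{\varphi(X,y)\mid K\}=\alpha$ almost surely, for each fixed $y\ne0$.

In the model of the proposition with $b=0$, the law of $y$ given $X$ depends only on $K$. So the law of $X$ given $(K,y)$ is its law given $K$, and $E_0(\varphi\mid K,y)=\alpha$.

The derivative of the power at zero is $E_0(\varphi S_j^*)$. Subject to the conditional size constraint, it is maximized by rejecting when $S^*_j$ exceeds its conditional upper $\alpha$ quantile. Given $(K,y)$, the norm $\|S^*\|$ is fixed and $S^*/\|S^*\|$ is uniform on the sphere. That quantile is therefore a constant multiple of $\|S^*\|$, and the resulting test is similar. ∎

## S5 Mendelian genotypes: Proof of Theorem 2

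Put $\ell=\log M$ and fix $\varepsilon\in(0,1/10)$. The constants $c$ and $C$ depend only on $\Gamma$ and $\Delta$. The $o(\cdot)$ and $O(\cdot)$ bounds may also depend on $\varepsilon$. They are deterministic and uniform over markers and over $\delta\in[0,\Delta]$. Define

$$P_\delta=U(I+\delta U^\top KU)^{-1}U^\top,\qquad r(\delta)=P_\delta y,\qquad s(\delta)=X^\top r(\delta).$$

Since $g_{ik}^2\le2g_{ik}$, every marker satisfies $\|x_k\|^2\le2n$. Hence $\operatorname{tr}K\le2n$ and

$$\operatorname{tr}P_\delta\ge N^2/(N+2\Delta n)\ge cn. \tag{S4}$$

Because $\|\cdot\|_*$ is a norm bounded by $\|\cdot\|$, for all $v$ and $v'$ we have

$$\eta(v)\|v\|\le\eta(v')\|v\|+2\|v-v'\|. \tag{S5}$$

Lemma 1, stated and proved below, controls one marker at one value of $\delta$. We first deduce the theorem from it by making that control uniform in $\delta$.

*A small grid.* Divide $[0,\Delta]$ at the points $\delta_0=0$ and $\delta_{i+1}=\min[\Delta,\delta_i+\varepsilon\{\delta_i+1/(2n)\}]$. There are $O(\log n)$ intervals. If $\delta$ and $\delta'$ lie in the same interval and $0\le\lambda\le2n$, then $|\delta-\delta'|\lambda/(1+\delta'\lambda)\le\varepsilon$.

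We can write $s(\delta)=(I+\delta G)^{-1}X^\top UU^\top y$, where $G=X^\top UU^\top X/M$ has norm at most $2n$. Within one interval, it follows that

$$(1-\varepsilon)P_\delta\preceq P_{\delta'}\preceq(1+\varepsilon)P_\delta,\quad\|r(\delta')-r(\delta)\|\le\varepsilon\|r(\delta)\|,\quad\|s(\delta')-s(\delta)\|\le\varepsilon\|s(\delta)\|. \tag{S6}$$

On the $i$th interval,

$$s(\delta)=\sum_{t\ge0}(\delta_i-\delta)^t\{G(I+\delta_iG)^{-1}\}^ts(\delta_i),$$

and term $t$ has norm at most $\varepsilon^t\|s(\delta_i)\|$. Each coordinate $s_j(\delta)$ is therefore within $\|s(\delta_i)\|/M$ of a polynomial of degree $d=\lceil\log_2M\rceil$.

Markov's polynomial inequality states that $\max|p'|\le(2d^2/a)\max|p|$ for a polynomial $p$ of degree $d$ on an interval of length $a$. Place $\lceil d^2/\varepsilon\rceil+1$ equally spaced points in each interval, including its endpoints. Then $\max|p|$ is at most $(1-\varepsilon)^{-1}$ times its maximum over those points. Consequently, throughout the interval,

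$$|s_j(\delta)|\le(1-\varepsilon)^{-1}\max_{\delta'}|s_j(\delta')|+C\|s(\delta_i)\|/M, \tag{S7}$$

where $\delta'$ ranges over the grid points of that interval.

*Union bound.* There are $O(\ell^3)$ grid points in all. With probability $1-O(\ell^3M^{-\varepsilon})$, the conclusions of Lemma 1 hold at every grid point for every regular marker. On this event, (S5)–(S7) give

$$|s_j(\delta)|\le\{1+C_0\eta(r(\delta))+C\varepsilon\}\sqrt{2\ell/M}\,\|s(\delta)\|$$

for every null $j$ and every $\delta\in[0,\Delta]$.

Suppose that $\hat\delta=\hat\sigma_g^2/\hat\sigma_e^2\le\Delta$. Then $\hat P=P_{\hat\delta}/\hat\sigma_e^2$ and $S=s(\hat\delta)/\hat\sigma_e^2$. By (6),

$$|\bar T_j|\le(1+C_0\hat\eta+C\varepsilon)\sqrt{2\ell}.$$

By Lemma 1(i), (S4) and (S6), the values $\hat\sigma_e^2V_k$ of the regular markers are at least $cn$ and agree up to a factor $1+C\varepsilon$. The other $o(M)$ values are at most $2n$. Hence $\bar V\le(1+C\varepsilon)V_j$, and the same bound holds for $T_j$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

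**Lemma 1.** *Fix $\delta\in[0,\Delta]$ and $j\in\mathcal R$. Write $r=r(\delta)$, $s=s(\delta)$ and $q_\delta=\operatorname{tr}(P_\delta A)$. With probability $1-O(M^{-1-\varepsilon})$:*

(i) $x_j^\top P_\delta x_j=q_\delta/(1+\delta q_\delta/M)+o(n)$;

(ii) *if $\beta_j=0$, then* $|s_j|\le\{1+C_0\eta(r)+C\varepsilon\}\sqrt{2\ell/M}\,\|s\|$.

*Proof.* Let $m=\lceil L\ell\rceil$, with $L$ from Lemma 2 below. Fix a set $J'$ of $m$ other regular markers, and put $J=J'\cup\{j\}$. For $k\in J$, define

$$\xi_k=\frac{g_k-2p_k\mathbf 1}{\sqrt{2p_k(1-p_k)}},\qquad b_k=\beta_k\sqrt{2p_k(1-p_k)},\qquad\Xi=(\xi_k)_{k\in J}.$$

Let $W$ be the matrix $P_\delta$ with $K$ replaced by $K-X_JX_J^\top/M$. Let $v=W(u+\sum_{k\in\mathcal R\setminus J}\beta_kg_k)$. These do not depend on the markers in $J$. Condition on the other markers and apply Lemma 2, whose notation $z$, $\sigma$ and $q$ we adopt. Since $P_\delta\preceq W\preceq I$, (S4) gives $cn\le q\le Cn$.

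Because $W\mathbf 1=0$, we have $Wy=v+W\Xi b$ and $WX_J=W\Xi\Lambda$. Here $\Lambda$ is diagonal, and $\Lambda=I+o(1)$ by Lemma 2(d). By Lemma 2(a),

$$Q:=I+(\delta/M)X_J^\top WX_J=(1+\delta q/M)I+o(1).$$

The Woodbury identity gives

$$P_\delta=W-(\delta/M)WX_JQ^{-1}X_J^\top W,\qquad X_J^\top P_\delta=Q^{-1}X_J^\top W.$$

Hence $X_J^\top P_\delta X_J=q(1+\delta q/M)^{-1}I+o(n)$. The matrix $W-P_\delta$ has norm at most one and rank at most $m+1$, so $|q-q_\delta|\le C(m+1)$. This proves (i).

Now let $\beta_j=0$, and put $R^2=m\sigma^2+q^2\|b\|^2$. Parts (b) and (c) of Lemma 2 give $\|z\|\le CR$. Therefore, in Euclidean norm,

$$(1+\delta q/M)\,s_J=z+qb+o(R). \tag{S8}$$

Since $b_j=0$, part (c) also gives

$$\|z_{J'}+qb_{J'}\|^2\ge(1-\varepsilon)m\sigma^2+q^2\|b\|^2-2\varepsilon q\sigma\sqrt m\,\|b\|\ge(1-2\varepsilon)R^2. \tag{S9}$$

We next replace $\eta(v)$ by $\eta(r)$. We have $r-v=W\Xi b-(\delta/M)WX_Js_J$ and $\|W\Xi\|^2\le\|\Xi^\top W\Xi\|\le Cn$. So $\|r-v\|\le CR/\sqrt n$. Since $\sigma^2\le C(nF+1)\|v\|^2$, (S5) yields

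$$\eta(v)\sigma\sqrt\ell\le\eta(r)\sigma\sqrt\ell+CR\sqrt{\ell(F+1/n)}=\eta(r)\sigma\sqrt\ell+o(R).$$

Combine this with Lemma 2(b), (S8) and (S9). Use $b_j=0$, $\sigma\le R/\sqrt m$ and $\ell/m\to1/L>0$. We obtain

$$|s_j|\le\{1+C_0\eta(r)+C\varepsilon\}\sqrt{2\ell/m}\,\|s_{J'}\|. \tag{S10}$$

For each fixed $J'$, this fails with probability $O(M^{-1-\varepsilon})$.

Finally, choose $J'$ uniformly among the $m$-subsets of $\mathcal R\setminus\{j\}$, independently of the data. Given the data, Markov's inequality shows that

$$\|s_{J'}\|^2\le(1+\varepsilon)\,m\|s\|^2/(|\mathcal R|-1)$$

with probability at least $\varepsilon/(1+\varepsilon)$. If this event occurs and (ii) fails, with $C$ large enough, then (S10) fails. So the probability that (ii) fails is at most $(1+1/\varepsilon)\,O(M^{-1-\varepsilon})$. ∎

**Lemma 2.** *There is $L=L(\varepsilon,\Gamma)\ge1$ with the following property. Let $J$, $J'$, $m$ and $\Xi$ be as above. Fix $v\in\mathbb R^n$, $b\in\mathbb R^J$ and $0\preceq W\preceq I$. Put*

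$$z=\Xi^\top v,\qquad\sigma^2=v^\top(2\Psi+A)v,\qquad q=\operatorname{tr}(WA).$$

*With probability $1-O(M^{-1-\varepsilon})$, uniformly in $v$, $b$ and $W$:*

(a) $\|\Xi^\top W\Xi-qI\|=o(n)$;

(b) $|z_j|\le\{1+\varepsilon+C_0\eta(v)\}\sigma\sqrt{2\ell}$;

(c) $(1-\varepsilon)m\sigma^2\le\|z_{J'}\|^2\le Cm\sigma^2$ *and* $|b^\top z|\le\varepsilon\sigma\sqrt m\,\|b\|$;

(d) $\max_{k\in J}|\hat p_k-p_k|=o(1)$.

*Proof.* The constants here depend only on $\Gamma$. Put $\omega^2=2F(\log n+4\ell)$, which tends to zero. The event $\Omega_k=\{\|d_k\|_\infty\le\omega\}$ has probability at least $1-2M^{-4}$. For large $n$, there is no truncation in (2) on this event. Define

$$\zeta_k=1_{\Omega_k}\,\frac{g_k-2\pi_k}{\sqrt{2p_k(1-p_k)}}.$$

On $\Omega_k$ we have $\xi_k=\sqrt2d_k+\zeta_k$. We may therefore work with the right-hand side in place of $\xi_k$.

Given $d_k$, the vector $\zeta_k$ has independent, centered, bounded family blocks. The conditional covariance of the genotypes in a family is $2\pi(1-\pi)$ times its block of $A$. So, on $\Omega_k$, the conditional covariance of $\zeta_k$ lies between $(1-C\omega)A$ and $(1+C\omega)A$. By Hoeffding's lemma, for every vector $a$ and real $t$,

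$$E(e^{a^\top\zeta_k}\mid d_k)\le e^{C\|a\|^2},\qquad Ee^{tz_k}\le e^{Ct^2\sigma^2}. \tag{S11}$$

The second bound uses $\sigma^2\ge\|v\|^2/\Gamma$.

*(a)* Condition on the drifts. For $k\ne k'$, (S11) and $\|W\zeta_{k'}\|^2\le Cn$ show that $\zeta_k^\top W\zeta_{k'}$ is sub-Gaussian with variance proxy $Cn$.

For $\zeta_k^\top W\zeta_k$, the within-family terms form a sum of at most $n$ independent bounded variables. For the other terms we use the usual decoupling argument. Their sum is $4E_{\mathcal S}(\zeta_{k,\mathcal S}^\top W\zeta_{k,\mathcal S^c})$, where $\mathcal S$ is a uniformly random set of families and $\zeta_{k,\mathcal S}$ is $\zeta_k$ set to zero outside $\mathcal S$. By Jensen's inequality and Hoeffding's lemma, this sum also has variance proxy $Cn$.

Thus, with probability $1-O(M^{-2})$, every entry $\zeta_k^\top W\zeta_{k'}$ is within $C\sqrt{n\ell}$ of its conditional mean. On $\bigcap_k\Omega_k$, the matrix of these entries differs from $qI$ in norm by at most $C(m+1)\sqrt{n\ell}+C\omega n=o(n)$.

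If $F=0$, this proves (a). Otherwise, Jensen's inequality over the coordinates gives $E\exp\{\|d_k\|^2/(4nF)\}\le\sqrt2$. Hence $\sum_{k\in J}\|d_k\|^2\le CnF(m+\ell)=o(n)$ with probability at least $1-M^{-2}$. The drift terms and cross terms in $\Xi^\top W\Xi$ are therefore $o(n)$.

*(b)* Parts (b) and (c) are trivial if $v=0$, so assume otherwise. Write $\eta=\eta(v)$. Decompose $v=v_1+v_2$ with $\|v_1\|_\infty\le\eta\|v\|/\sqrt\ell$ and $\|v_2\|\le\eta\|v\|$. By (S11), $|v_2^\top\zeta_j|\le C\eta\sigma\sqrt\ell$ with probability at least $1-2M^{-2}$.

Let $Y=\sqrt2v^\top d_j+v_1^\top\zeta_j$. For $|t|\le2\sqrt\ell/\sigma$, each family contributes at most $C\eta$ in absolute value to $tv_1^\top\zeta_j$. Applying $e^x\le1+x+x^2e^{|x|}/2$ to each family gives

$$\log Ee^{tY}\le\frac{t^2}2\big\{2v^\top\Psi v+e^{C\eta}(1+C\omega)\,v_1^\top Av_1\big\}\le\frac{t^2\kappa^2\sigma^2}2,$$

where $\kappa=(1+C\eta)(1+C\omega)$. The last step uses $\eta\le1$ and $v_1^\top Av_1\le(1+C\eta)^2v^\top Av$.

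The values $t=\pm\sqrt{2(1+\varepsilon)\ell}/(\kappa\sigma)$ are in the permitted range. They give

$$\Pr\big\{|Y|>\kappa\sigma\sqrt{2(1+\varepsilon)\ell}\big\}\le2M^{-1-\varepsilon}.$$

Since $z_j=Y+v_2^\top\zeta_j$ and $\omega\to0$, part (b) follows.

*(c)* The variables $z_k^2$ are independent, with $Ez_k^2\ge\{1-o(1)\}\sigma^2$ and $Ez_k^4\le C\sigma^4$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives the lower tail bound

$$\Pr\Big\{\sum_{J'}(z_k^2-Ez_k^2)\le-t\Big\}\le\exp\Big\{-\frac{t^2}{2\sum_{J'}Ez_k^4}\Big\}.$$

Taking $t=\varepsilon m\sigma^2/2$ shows that the lower bound in (c) fails with probability at most $e^{-c\varepsilon^2m}$. By (S11), the bound on $b^\top z$ fails with probability at most $2e^{-c\varepsilon^2m}$. Both probabilities are $O(M^{-2})$ when $L$ is large enough. Also, (S11) gives $E\exp\{z_k^2/(C\sigma^2)\}\le2$, and Markov's inequality gives the upper bound with probability at least $1-M^{-2}$.

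*(d)* By (S11), with probability $1-O(M^{-2})$, every $k\in J$ satisfies

$$|\hat p_k-p_k|\le C|\mathbf 1^\top\xi_k|/n\le C\big(\omega+\sqrt{\ell/n}\big)=o(1).\qquad∎$$
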